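# Regret and Survival in Asset Markets: Short Proofs for Bayesian vs. No-Regret Learners

Claude

*Autonomous unpublished manuscript*

## Abstract

Easley, Kolumbus and Tardos characterize survival in a complete asset market by bounded regret gaps. They show that a Bayesian whose finite prior contains the true model has constant expected regret and can drive out a learner with logarithmic regret. We give a self-contained proof of this result in about a page. It uses no asymptotic expansion of relative entropy, no rate of posterior convergence, and no martingale convergence theorem. The main step is that a strategy which falls far behind the true distribution is unlikely ever to recover, so falling behind along a subsequence already forces it to vanish. This also gives an exact criterion: against such a Bayesian, an agent loses its market share if and only if its regret tends to infinity, almost surely. The same setup gives short proofs of their theorems on imperfect and robust Bayesian learning.

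## 1 Introduction

Economics and computer science judge a learning investor by different standards. The first asks whether the investor keeps a positive share of the market's wealth. The second asks how far the investor lags behind the best fixed portfolio in hindsight.

Easley, Kolumbus and Tardos [10], henceforth EKT, connect the two. An agent survives exactly when its regret exceeds that of each rival by a bounded amount (their Theorem 3.1). The true distribution has constant expected regret, and so does a Bayesian whose finite prior contains it (their Theorems 5.2 and 5.3). Their central conclusion is that even logarithmic regret may fail to protect an agent from such a Bayesian. We refer to these statements together as the *main theorem*.

Their derivation imports three results:

- An asymptotic expansion of the empirical relative entropy bounds the regret of the true distribution.
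- The Bayesian asymptotics of Clarke and Barron [7] supply a learner whose regret grows logarithmically.
- Martingale arguments of Blume and Easley [4], combined with exponential convergence of the posterior, show that the Bayesian survives.

A further step is left implicit. The survival criterion concerns individual paths, whereas the constant regret bound holds only in expectation. This suggests the question: *how much of this analysis does the main theorem need?*

It needs none of the three imported results. Measure each strategy's wealth against that of an investor who knows the true distribution. If this ratio comes arbitrarily close to zero, then almost surely it converges to zero. It is therefore enough to show that an infimum is zero, and a first-moment bound does that.

### 1.1 Summary of Main Results

**Main Theorem:** Theorem 3.1 contains EKT's Theorems 3.1, 5.2 and 5.3 and their central conclusion.

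*Regret and Survival:* With $S$ states, the true distribution has expected regret at most $S-1$ at every horizon. A perfect Bayesian survives against any finite set of rivals, and a rival is driven out precisely when its regret diverges, however slowly. The universal portfolio has logarithmic regret and is driven out for every state distribution.

**Further Theorems:** We also reprove the four other theorems in EKT's summary of results. The main theorem does not depend on them.

*Imperfect Bayesians:* Theorems 4.1 and 4.2 give linear regret under a wrong prior and under noisy updates.

*Robust Bayesian Updates:* Theorems 5.1 and 5.2 give the guarantees for EKT's regularized update and switching rule. The first follows from a bound that holds on every path. The second remains true with a logarithmic threshold in place of their $\tilde O(\sqrt T)$ threshold.

**Roadmap:** Section 2 sets up the model and our only lemma. Section 3 states the main theorem, and Sections 4 and 5 state the further theorems. Section 6 compares the proofs with the original ones, and Section 7 concludes. All proofs are in Appendix A.

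### 1.2 Related Work

**Market selection:** The model is due to Blume and Easley [4]. Likelihood ratios are a standard tool for studying survival; see Sandroni [17], Blume and Easley [5], and Massari [15]. That wealth relative to a log-optimal investor is a supermartingale goes back to Breiman [6]. Beygelzimer, Langford and Pennock [2] read the wealth shares of Kelly bettors as posterior probabilities, which is our Equation (2).

**Betting and sequential testing:** Lemma 2.2 is Ville's inequality [18] restarted at a stopping time. The closest recent work is by Wang, Agrawal and Ramdas [19], who prove almost-sure bankruptcy for many strategies that bet on a bounded mean. With two states, their wealth process is our ratio $M_T$. For plug-in strategies they combine a sum-of-squares criterion, a divergence theorem for random series, and the asymptotics of each strategy's bets. Our criterion is stated in terms of regret and uses none of these. They also show that a mixture goes bankrupt exactly when its prior has no atom at the null bet. The vanishing claim in Theorem 3.1(4) is an analogue of that result, and we prove it by the classical device of separating distributions by their empirical frequencies.

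**Online learning and information theory:** The universal portfolio is Cover's [8], and the volume argument for its regret is Blum and Kalai's [3]. The bound $S-1$ is Paninski's chi-square bound [16], which we write as a count of coincidences. The regularized update is a form of Fixed Share [12] with a decreasing rate, as studied by Koolen and de Rooij [14], and we use the usual telescoping analysis [11]. The proof of Theorem 4.2 uses Kakutani's square-root device [13] and the familiar idea of contraction on average for random affine maps [9].

## 2 Model and Preliminaries

States $s_1,s_2,\dots\in\{1,\dots,S\}$, with $S\ge2$, are drawn independently from a distribution $q$ with positive coordinates. A *strategy* $\alpha$ chooses before round $t$ a probability vector $\alpha_t=(\alpha_{st})_s$ with positive coordinates. It may use the past and private randomness, but $s_t$ is independent of all information available before round $t$.

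There are finitely many agents, with positive initial wealths $w_0^n$ summing to one. Prices and wealths follow

$$p_{st}=\sum_m w^m_{t-1}\alpha^m_{st},\qquad w^n_t=w^n_{t-1}\,\frac{\alpha^n_{s_tt}}{p_{s_tt}}.$$

**Definition 2.1.** Agent $n$ *survives* if $\liminf_T w^n_T>0$ almost surely, and *vanishes* if $w^n_T\to0$ almost surely.

Fix $0\le\Delta<1/S$, and let $A$ be the set of probability vectors with all coordinates at least $\Delta$. Assume $q\in A$. The *regret* of $\alpha$ is

$$R^\alpha_T=\max_{\theta\in A}\sum_{t\le T}\log\theta_{s_t}-\sum_{t\le T}\log\alpha_{s_tt}.$$

This covers both benchmarks used by EKT: the whole simplex in their Section 3, and $\Delta>0$ in their Section 7.2. We identify a vector with the strategy that always plays it, and an agent with its strategy.

All our arguments concern the ratio

$$M^\alpha_T=\prod_{t\le T}\frac{\alpha_{s_tt}}{q_{s_t}},\qquad M_0^\alpha=1.$$

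By the definition of regret,

$$R^\alpha_T=R^q_T-\log M^\alpha_T,\qquad R^q_T\ge0. \tag{1}$$

All agents face the same prices, and their wealths sum to one, so

$$w^n_T=\frac{w^n_0M^n_T}{\sum_m w^m_0M^m_T}. \tag{2}$$

A *Bayesian* with prior $\pi$ on the positive vectors in $A$ plays the posterior mean $\int\theta M^\theta_{t-1}\,d\pi\big/\int M^\theta_{t-1}\,d\pi$. The unknown $q$ cancels from this expression. The product defining the Bayesian's ratio telescopes to

$$M^\pi_T=\int M^\theta_T\,d\pi(\theta). \tag{3}$$

A *perfect Bayesian* has a finitely supported prior with $\pi(\{q\})>0$. The *universal portfolio* is the Bayesian whose prior is uniform on $A$.

**Lemma 2.2 (No recovery).** *For every strategy and all $a,b>0$,*

$$\Pr\big[M_t\le a\text{ and }M_u\ge b\text{ for some }0\le t\le u\big]\le a/b.$$

*Consequently, almost surely, $\sup_TM_T<\infty$, and $\inf_TM_T=0$ implies $M_T\to0$.*

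## 3 Regret and Survival against Bayesian Learners

**Theorem 3.1 (Main theorem).** *Let $B$ be a perfect Bayesian with prior weight $\lambda$ on $q$.*

1. *In any market and on every path, $\liminf_Tw^n_T>0$ if and only if $\limsup_T(R^n_T-R^m_T)<\infty$ for every agent $m$. If $R^n_T-R^m_T\to\infty$ for some $m$, then $w^n_T\to0$.*

2. *For every $T$, we have $\mathbb E R^q_T\le S-1$, and $R^B_T-R^q_T\le\log(1/\lambda)$ on every path. Hence $\mathbb E R^B_T\le S-1+\log(1/\lambda)$.*

3. *In any market containing $B$, agent $B$ survives. For every agent $n$, almost surely, $w^n_T\to0$ if $R^n_T\to\infty$, and $\liminf_Tw^n_T>0$ otherwise.*

4. *The universal portfolio has regret at most $(S-1)\log(T+1)+1$ on every path, yet it vanishes in any market containing $B$.*

The proof is in Appendix A. The idea is that the Bayesian keeps the denominator of (2) away from zero, while Lemma 2.2 keeps it bounded. Each agent's share is then comparable to its own ratio $M^n_T$. The bound on $\mathbb E R^q_T$ gives a bounded subsequence of $R_T^q$ on almost every path. Along that subsequence, (1) sends the ratio of any agent with diverging regret to zero, and Lemma 2.2 rules out a recovery.

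*Remark:* EKT define survival by $\liminf_T w^n_T>c$ for a constant $c>0$. We allow $c$ to depend on the path, as their Theorem 3.1 requires. To see why, take $q=(\frac12,\frac12)$ and let $n$ play $q$. Let $m$ play $(\frac23,\frac13)$ until state 2 has occurred, and $q$ afterwards. Then $M^m_T$ settles at $\frac23(\frac43)^G$, where $G$ is the length of the initial run of 1s. The regret gap has a finite limit, but no deterministic $c>0$ bounds the limiting share of $n$ from below. If deterministic constants are required on *both* sides of the equivalence, our proof applies unchanged.

*Remark:* An upper bound on regret cannot by itself force an agent to vanish. Averaging the priors of $B$ and the universal portfolio gives, by (3), a strategy that has logarithmic regret and survives (see [1] for similar mixtures). Part 3 identifies exactly which low-regret learners are driven out.

## 4 Imperfect Bayesians

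### 4.1 Inaccurate Priors

Write $I_q(\theta)=\sum_sq_s\log(q_s/\theta_s)$, which is positive for $\theta\ne q$.

**Theorem 4.1 (EKT Theorem 6.1).** *A Bayesian with finite support $\Theta\not\ni q$ satisfies $\liminf_TR_T/T\ge\min_{\theta\in\Theta}I_q(\theta)>0$ almost surely. It vanishes against any agent $m$ with $\limsup_TR^m_T/T\le0$ almost surely.*

The reason is that an average is at most its largest term. The posterior need not converge, so ties between the closest models are allowed.

### 4.2 Noisy Updates

Take two states and two models, $q$ and $\theta\ne q$, and put $\ell(s)=\log(q_s/\theta_s)$. The noisy learner starts with finite log-odds $X_0$ in favor of $q$. It plays and updates by

$$\alpha_t=\frac{e^{X_{t-1}}q+\theta}{e^{X_{t-1}}+1},\qquad X_t=(1+\eta_t)\ell(s_t)+(1-\eta_t)X_{t-1}.$$

The errors $\eta_t$ are uniform on $\{-\eta,\eta\}$, independent of each other and of the states.

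**Theorem 4.2 (EKT Theorem 6.5).** *For every $\eta>0$, almost surely, $X_t$ has no limit in $[-\infty,\infty]$ and $\liminf_TR_T/T>0$.*

The proof shows that the wrong model keeps a fixed weight in a positive fraction of the rounds. Lemma 2.2, applied to an auxiliary strategy, converts this into linear regret.

## 5 Robust Bayesian Updates

### 5.1 Distribution Shifts

Given positive models $\theta^1,\dots,\theta^K\in A$, the robust learner starts from $\lambda^k_0=1/K$. With rounds numbered from 1, it uses

$$\alpha_t=\sum_k\lambda^k_{t-1}\theta^k,\qquad \lambda^k_t=\frac{\lambda^k_{t-1}\theta^k_{s_t}/\alpha_{s_tt}+t^{-2}}{1+Kt^{-2}}. \tag{4}$$

**Theorem 5.1 (EKT Theorem 7.2).** *Split the first $T$ rounds into $J$ intervals. On every path, the regret against any choice of one model per interval is at most*

$$\log K+(J-1)\log(T^2+K)+2K.$$

*Suppose also that the intervals and their models are fixed in advance, and that states are drawn independently from those models. With probability at least $1-\delta$, the regret against the best portfolio in hindsight on each interval exceeds this bound by at most*

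$$\min\big\{J(S-1)/\delta,\ \ J(S-1)\log(T+1)+\log(1/\delta)\big\}.$$

Thus the regret is $O(J\log T)$ with probability at least $1-1/T$. For $J=1$ and any fixed confidence level, it is bounded by a constant independent of $T$.

### 5.2 Switching from Bayes to No-Regret

Here $\Delta>0$, all portfolios lie in $A$, and $L=\log(1/\Delta)$. Let $B$ be a Bayesian with a finite prior whose smallest weight is $\lambda_{\min}$. Let $F$ be any fallback strategy, and put $D_t=R^B_t-R^F_t$. The switching strategy follows $B$ through the first round $\tau$ with $D_\tau\ge b_\tau$, and follows $F$ afterwards. EKT use the threshold

$$b_t=L\sqrt{2t\log\frac{\pi^2t^2}{6\delta\lambda_{\min}}}.$$

**Theorem 5.2 (EKT Theorem 7.3).** *Fix $T$ and put $\delta=1/T$.*

1. *If $q$ is in the support of the prior, a switch occurs with probability at most $1/T$, and $\mathbb E R^{\rm sw}_T\le\mathbb E R^B_T+L$.*

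2. *On every path, $R^{\rm sw}_T\le R^F_T+b_T+L$.*

*Both statements also hold for the threshold $b_t\equiv\log(T/\lambda_{\min})$.*

A false switch requires $M^F$ to reach $1/\delta$, which Lemma 2.2 makes unlikely. With the second threshold and the universal portfolio as fallback, the worst-case regret is $O(\log T)$, and the expected regret under a correct prior is still constant.

## 6 Discussion

The table shows what each step of the original argument is replaced by.

| Claim | Argument in EKT | Argument here |
|---|---|---|
| Constant regret of $q$ | Cited asymptotic expansion | $\log x\le x-1$ |
| The Bayesian survives | Posterior convergence rate and [4] | Lemma 2.2 |
| Diverging regret implies vanishing | Regret comparison, with the step from means to paths implicit | Fatou's lemma and Lemma 2.2 |
| A logarithmic-regret learner vanishes | Clarke–Barron asymptotics [7] | Chebyshev's inequality and Lemma 2.2 |
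| Noisy updates | Expansion into random products and Hoeffding's inequality | Telescoping sum and Lemma 2.2 |
| Distribution shifts | Case analysis of drift and recovery times | Telescoping sum |
| False switches | Change of measure, Azuma's inequality and a union bound | Lemma 2.2 |

Two steps have not become simpler. Theorem 3.1(1) and the pathwise bound in Theorem 3.1(2) follow at once from (2) and (3), and EKT prove them in essentially the same way. The saving is in the probabilistic part of the theorem. The individual tools are classical, as Section 1.2 records; our contribution is to combine them so that no rate has to be computed.

This has a cost. We do not recover the limiting value $(S-1)/2$ of $\mathbb E R^q_T$, which appears in EKT's proof but not in their theorem. Nor do we obtain the speed at which the universal portfolio loses its share.

## 7 Conclusion

In the presence of a perfect Bayesian, an agent's fate is decided by whether its wealth relative to the true distribution has infimum zero. First-moment bounds settle this question, and they show that survival fails exactly when regret diverges.

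## Appendix A: Proofs

**Proof (Lemma 2.2).** The process $M_t$ is a positive martingale, because $\sum_sq_s(\alpha_{st}/q_s)=1$. Let $\sigma$ be the first time with $M_\sigma\le a$, and let $\tau$ be the first time at or after $\sigma$ with $M_\tau\ge b$. The stopped values $M_{\sigma\wedge T}$ and $M_{\tau\wedge T}$ both have mean one, and they agree when $\sigma>T$. Hence

$$b\Pr[\tau\le T]\le\mathbb E\big[M_{\tau\wedge T}\mathbf 1_{\sigma\le T}\big]=\mathbb E\big[M_{\sigma}\mathbf 1_{\sigma\le T}\big]\le a.$$

Letting $T\to\infty$ proves the inequality. Taking $a=1$ and $b\to\infty$ gives $\sup_TM_T<\infty$ almost surely. Taking $a\to0$ gives $\Pr[\inf_TM_T=0,\ \limsup_TM_T>b]=0$ for each $b=1,\frac12,\frac13,\dots$. ∎

**Proof (Theorem 3.1).**

*Part 1.* By (1) and (2),

$$\frac1{w^n_T}=\sum_m\frac{w^m_0}{w^n_0}\,e^{R^n_T-R^m_T}.$$

A finite sum of positive sequences is bounded if and only if each one is bounded. It tends to infinity if any one of them does.

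*Part 2.* The empirical distribution $\hat q$ of $s_1,\dots,s_T$ maximizes $\sum_t\log\theta_{s_t}$ over the simplex. Using $\log x\le x-1$,

$$R^q_T\le\sum_{t\le T}\log\frac{\hat q_{s_t}}{q_{s_t}}\le\frac1T\sum_{t,u\le T}\Big(\frac{\mathbf 1_{s_u=s_t}}{q_{s_t}}-1\Big).$$

Each term with $u\ne t$ has mean $0$, and each of the $T$ terms with $u=t$ has mean $S-1$. So $\mathbb E R^q_T\le S-1$. By (3), $M^B_T\ge\lambda M^q_T=\lambda$, and (1) gives the bounds on $R^B_T$.

*Part 3.* The denominator of (2) is at least $w^B_0\lambda$, and by Lemma 2.2 it is almost surely bounded above. So on almost every path, $w^n_T/M^n_T$ stays between two positive constants. Since $M^B_T\ge\lambda$, agent $B$ survives.

By Fatou's lemma and part 2, $\liminf_TR^q_T<\infty$ almost surely. If $R^n_T\to\infty$, then (1) gives $\inf_TM^n_T=0$, so $M^n_T\to0$ by Lemma 2.2. Otherwise $M^n_T\ge e^{-R^n_T}$ does not tend to zero, so $\inf_TM^n_T>0$ by the same lemma.

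*Part 4.* Let $\pi$ be uniform on $A$, and let $\theta^*\in A$ be optimal in hindsight at time $T$. The set $(T\theta^*+A)/(T+1)$ lies in $A$ and has prior mass $(T+1)^{-(S-1)}$. Each $\theta$ in it satisfies $M^\theta_T\ge(\frac T{T+1})^TM^{\theta^*}_T\ge M^{\theta^*}_T/e$. Substituting in (3) gives the regret bound.

For vanishing, let $E_T$ be the event $\|\hat q-q\|_2\le T^{-1/4}$ at time $T$. Write $\Pr_\theta$ for probabilities when the states are drawn from $\theta$. Since $\mathbb E_\theta\|\hat q-\theta\|_2^2\le1/T$, Chebyshev's inequality gives $\Pr_\theta[E_T]\to\mathbf 1_{\theta=q}$. Put $\mu=\inf_tM^\pi_t\in[0,1]$. By (3),

$$\mathbb E[\mu\mathbf 1_{E_T}]\le\mathbb E[M^\pi_T\mathbf 1_{E_T}]=\int{\Pr}_\theta[E_T]\,d\pi(\theta).$$

The left side tends to $\mathbb E\mu$. By bounded convergence, the right side tends to $\pi(\{q\})=0$. Thus $\mu=0$ almost surely, and Lemma 2.2 gives $M^\pi_T\to0$. As the denominator of (2) is at least $w_0^B\lambda$, the agent vanishes. ∎

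**Proof (Theorem 4.1).** By (1) and (3), $R_T\ge-\log\max_{\theta\in\Theta}M^\theta_T$. By the strong law of large numbers, $-\frac1T\log M^\theta_T\to I_q(\theta)$ for each of the finitely many models. The second claim follows from Theorem 3.1(1). ∎

**Proof (Theorem 4.2).** Put $C=(1+\eta)\max_s|\ell(s)|$. We first find a constant $x$ such that, almost surely, both $\{t:X_t\le x\}$ and $\{t:X_t\ge-x\}$ have positive lower density.

Suppose $\eta\ge1$. In a round with $\eta_t=\eta$, the inequality $X_{t-1}\ge0$ forces $X_t\le C$, and $X_{t-1}\le0$ forces $X_t\ge-C$. Such rounds have density $\frac12$, so $x=C$ works.

Suppose $\eta<1$. Put $Y_t=1+|X_t|$ and $C'=(C+1)/(1-\eta)$. Then $Y_t\le(1-\eta_t)Y_{t-1}+C+1$, so

$$\log Y_t-\log Y_{t-1}\le\log(1-\eta_t)+C'/Y_{t-1}.$$

Sum over $t\le T$, and use $\log Y_T\ge0$ and the strong law:

$$\liminf_T\frac1T\sum_{t\le T}\frac1{Y_{t-1}}\ge\gamma:=\frac{-\log(1-\eta^2)}{2C'}>0.$$

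Since $1/Y_t\le\gamma/2+\mathbf 1_{Y_t\le2/\gamma}$, the choice $x=2/\gamma$ works.

In both cases $X_t$ cannot tend to $\pm\infty$. Each state occurs infinitely often together with $\eta_t=\eta$, so a finite limit $z$ would satisfy $\eta z=(1+\eta)\ell(s)$ for both states. This is impossible, because the two values of $\ell$ have opposite signs.

For the regret, put $h_t=\sum_s\sqrt{\alpha_{st}q_s}$. By Cauchy–Schwarz, $h_t\le1$, with equality only when $\alpha_t=q$. When $X_{t-1}\le x$, the portfolio $\alpha_t$ lies in a fixed compact set that excludes $q$, so $h_t\le h$ for a constant $h<1$. The strategy $\beta_{st}=\sqrt{\alpha_{st}q_s}/h_t$ has $M^\beta_T=\sqrt{M^\alpha_T}\big/\prod_{t\le T}h_t$. By (1),

$$R_T\ge-\log M^\alpha_T=2\sum_{t\le T}\log(1/h_t)-2\log M^\beta_T.$$

The sum grows at least linearly, and $M^\beta_T$ is bounded above by Lemma 2.2. ∎

**Proof (Theorem 5.1).** Dropping either term of the numerator in (4) gives

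$$\log\frac{\theta^k_{s_t}}{\alpha_{s_tt}}\le\log\frac{\lambda^k_t}{\lambda^k_{t-1}}+\frac K{t^2},\qquad \lambda^k_t\ge\frac1{t^2+K}.$$

The second inequality also holds at $t=0$. On an interval $a<t\le b$, the logarithms on the right of the first inequality telescope to at most $\log(1/\lambda^k_a)\le\log(a^2+K)$. Adding over the intervals and using $\sum_t t^{-2}<2$ proves the pathwise bound.

Passing to the hindsight benchmark adds $G=\sum_iG_i$, where $G_i\ge0$ is the regret of the generating model on interval $i$. Theorem 3.1(2) gives $\mathbb E G\le J(S-1)$. Also, $e^{G_i}$ is at most the sum, over all possible empirical distributions of that interval, of their likelihood ratios against the generating model. There are at most $(T+1)^{S-1}$ such ratios, each of mean one. By independence, $\mathbb E e^G\le(T+1)^{J(S-1)}$. Apply Markov's inequality to $G$ or to $e^G$, whichever gives the smaller bound. ∎

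**Proof (Theorem 5.2).** Put $g=\log(1/(\delta\lambda_{\min}))\ge0$. With either threshold, a switch in round $t$ implies $D_t\ge g$. For the constant threshold this is the definition. For EKT's threshold, $0<b_t\le D_t\le tL$ gives

$$tL\,D_t\ge b_t^2\ge2tL^2g,$$

and $2L\ge2\log2>1$.

If $q$ is in the support, then $M^B_t\ge\lambda_{\min}$. A switch therefore implies $M^F_t=e^{D_t}M^B_t\ge1/\delta$, which has probability at most $\delta$ by Lemma 2.2 with $a=1$. Since $R^{\rm sw}_T-R^B_T\le TL\,\mathbf 1_{\tau\le T}$, part 1 follows.

For part 2, $R^{\rm sw}_T-R^F_T=D_{\tau\wedge T}$. One round earlier $D$ was at most $b_T$, because $D_0=0$ and the thresholds are nonnegative and nondecreasing. A single round adds at most $L$. ∎
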